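\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sd}{\mathsf d}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\LF}{\mathrm{LF}}
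\newcommand{\QD}{\mathrm{QD}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Poc}{\mathrm{Poc}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\cont}{Cont}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{Exact Constants and Electrical Thickness\\ for the SLE Loop Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ang, Cai, Sun and Wu showed that the loop intensity of the conformal loop ensemble is proportional to Zhan's SLE loop measure, proved a duality between $\kappa$ and $16/\kappa$ up to a constant, and found the law of the electrical thickness of a loop conditioned to separate two points. We sharpen all three theorems. First, we evaluate the two proportionality constants, which they left open. They are elementary functions of $\kappa$ once length is normalized by conformal radius. Second, we compute the factor converting this length to Euclidean Minkowski content at $\kappa=8/3$ and $\kappa=6$. In particular, the $\CLE_6$ intensity is exactly $\sqrt3$ times Zhan's measure. Third, we remove the conditioning: for every $\kappa\in(0,8)$ we obtain the law of the electrical thickness under the entire loop measure. This gives all moments of the derivative of the exterior Riemann map, and shows that an $\SLE_\kappa$ loop of capacity one surrounds an expected area of $4\pi/(4+\kappa)$.
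\end{abstract}

\section{Introduction}

The SLE loop measure is the M\"obius invariant version of Schramm--Loewner evolution without marked points. Fix $\kappa\in(0,8)$ and put $d=1+\frac\kappa8$ and $\xi=2-d=1-\frac\kappa8$. Zhan~\cite{Zhan} defined the measure by
\begin{equation}\label{eq:zhan}
\mu_\kappa(d\eta)=\cont(\eta)^{-2}\iint_{\C\times\C}|z-w|^{-2\xi}\,\SLE_\kappa^{z\rightleftharpoons w}(d\eta)\,d^2z\,d^2w .
\end{equation}
Here $\SLE_\kappa^{z\rightleftharpoons w}$ is the law of two-sided whole-plane SLE, and the Minkowski content is $\cont(\eta)=\lim_{\eps\to0}\eps^{-\xi}\Area\{z:\dist(z,\eta)<\eps\}$. Earlier constructions include Werner's measure for $\kappa=8/3$~\cite{Werner} and the intensity measure $\wt\mu_\kappa$ of the loops of the full-plane conformal loop ensemble (CLE), introduced by Kemppainen and Werner~\cite{KW}.

Using Liouville quantum gravity (LQG), Ang, Cai, Sun and Wu~\cite{ACSW} proved three theorems on $\mu_\kappa$: equivalence with $\wt\mu_\kappa$, duality, and a formula for the electrical thickness. The first two contain undetermined constants, and the third concerns only loops that separate two given points. The evaluation of the constants attached to $\mu_\kappa$ and to duality is the first open problem in~\cite[Section 1.5]{ACSW}. In this paper we evaluate them and drop the separation hypothesis.

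Since~\eqref{eq:zhan} involves a unit of length, so must the answer. For chordal $\SLE_\kappa$ and an interior point $z$, let $\CR(\eta,z)$ be the conformal radius at $z$ of the complementary component containing $z$. By a theorem of Lawler and Rezaei~\cite{LR}, the limit
\[
\rho_\kappa=\lim_{\eps\to0}\frac{\P[\dist(z,\eta)\le\eps]}{\P[\CR(\eta,z)\le\eps]}\in[1,4^\xi]
\]
exists and depends only on $\kappa$. Thus $\cont/\rho_\kappa$ is the natural length normalized by conformal radius. \emph{If this length is used in~\eqref{eq:zhan}, then Theorems~\ref{thm:C}, \ref{thm:dual} and~\ref{thm:thick} hold with every $\rho$ replaced by $1$.}

\subsection{The constant relating the two definitions}

By~\cite[Theorem 1.1]{ACSW}, the measures $\wt\mu_\kappa$ and $\mu_\kappa$ are proportional. Our first result gives the ratio. Throughout, formulas are extended to $\kappa=4$ by continuity of their elementary factors.

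\begin{theorem}\label{thm:C}
For $\kappa\in(\frac83,8)$ we have $\wt\mu_\kappa=C_\kappa\mu_\kappa$, where
\[
C_\kappa=\frac{512\,\rho_\kappa^2}{\pi^2\kappa(8-\kappa)^2}\,\sin\frac{\pi\kappa}4\,\cot\frac{4\pi}\kappa .
\]
\end{theorem}

The constant has a direct meaning. By Proposition~\ref{prop:cross}, the expected number of $\CLE_\kappa$ loops crossing the annulus $\{\eps<|z|<1\}$ is asymptotic to $C_\kappa\eps^\xi$. At the two parameters with central charge zero, we can combine this circle of ideas with the annulus formulas of~\cite{ARS,SXZ} to find $\rho_\kappa$. To our knowledge, the constant of Lawler and Rezaei had not been computed for any $\kappa\in(0,8)$.

\begin{theorem}\label{thm:rho}
We have $\rho_{8/3}=\frac{8\pi}{9\sqrt3}$ and $\rho_6=\frac{3\pi}8$. In particular, $\wt\mu_6=\sqrt3\,\mu_6$.
\end{theorem}

\subsection{The duality constant}

The outer boundary of a loop is the boundary of its unbounded complementary component. The following result makes~\cite[Theorem 1.2]{ACSW} exact.

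\begin{theorem}\label{thm:dual}
Let $\kappa\in(2,4)$ and $\kappa'=16/\kappa$. The image of $\mu_{\kappa'}$ under the outer boundary map is
\[
\left(\frac{\kappa'(8-\kappa')\,\rho_\kappa}{\kappa(8-\kappa)\,\rho_{\kappa'}}\right)^2
\frac{\sin(\pi\kappa/4)}{|\sin(\pi\kappa'/4)|}\;\mu_\kappa .
\]
Moreover, the expected number of full-plane $\CLE_{\kappa'}$ loops whose outer boundary surrounds $0$ and lies at distance between $1$ and $e$ from $0$ equals $\frac{\kappa'}{4\pi}(1-\frac{\kappa'}4)\cot\frac{4\pi}{\kappa'}$.
\end{theorem}

For $\kappa'=6$ the constant is $2/\sqrt3$. Hence the outer boundaries of $\CLE_6$ loops have intensity exactly $2\mu_{8/3}$.

\subsection{Electrical thickness of an arbitrary loop}

For a loop $\eta$, let $g_\eta(w)=rw+b+O(1/w)$ map $\{|w|>1\}$ conformally onto the unbounded component of $\C\setminus\eta$, with $r=\capa(\eta)>0$. Call $\eta$ \emph{normalized} if $r=1$ and $b=0$. By affine invariance, there is a unique measure $\fn$ on normalized loops such that $\mu_\kappa$ is the law of $r\eta+b$ under $\fn(d\eta)\,r^{-3}dr\,d^2b$. It is rotation invariant. Let $\sigma$ be the law of $\eta-z$ under $\fn(d\eta)\,d^2z$. Then
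\begin{equation}\label{eq:sigma}
\mu_\kappa\text{ is the law of }r\eta\text{ under }\sigma(d\eta)\,r^{-1}dr ,
\end{equation}
so $\sigma$ is the loop measure modulo dilations. The \emph{electrical thickness} of Kenyon and Wilson (see~\cite[Section 4]{SSW}) is $\vartheta(\eta)=\log\capa(\eta)-\log\CR(\eta,0)$.

A loop \emph{surrounds} a point if it has nonzero winding number about it. The origin can be in three positions. On the event $\Sep$ it is surrounded. On $\Poc$ it lies in a pocket, meaning a bounded component that is not surrounded; this requires $\kappa>4$. On $\Out$ it lies in the unbounded component. In this last case there is a second dilation invariant, $x(\eta)=|g_\eta^{-1}(0)|^{-2}\in(0,1)$. Making $\eta$ a conductor then lowers the resistance between $0$ and $\infty$ by $\vartheta-\log x$, in the units in which the drop is $\vartheta$ in the first two cases.

Put $\beta=\min(\frac\kappa4,\frac4\kappa)$. For a box $(i,j)$ in row $i$ and column $j$ of a Young diagram $\mathsf Y$, let $a$ and $l$ be the numbers of boxes to its right and below it. Define
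\begin{equation}\label{eq:F}
F_s(x)=(1-x)^{-\frac{s^2}{2\beta}}\sum_{n\ge0}x^n\sum_{|\mathsf Y|=n}\ \prod_{(i,j)\in\mathsf Y}
\frac{(s+j-1+\beta(i-1))^2}{(a+1-\beta l)(a-\beta(l+1))}\cdot\frac{j+\beta i}{j+1+\beta(i+1)} .
\end{equation}
We will see that each inner sum is a rational function of $\beta$ whose singularities on $(0,\infty)$ are removable. For rational $\beta$ it is defined by continuity. Finally, set
\begin{equation}\label{eq:KN}
K_\kappa=\frac{\kappa(8-\kappa)^2}{512\,\rho_\kappa^2},\qquad
N_\kappa=K_\kappa\,\frac{1-\kappa^2/16}{\sin(\pi\kappa/4)} .
\end{equation}

\begin{theorem}\label{thm:thick}
Let $\kappa\in(0,8)$ and $\lambda\in\R$, and put
\[
\theta=\sqrt{(1-\kappa/4)^2+\lambda\kappa/2},\qquad s=1+\beta-\sqrt{(1-\beta)^2+2\beta\lambda}.
\]
If $\lambda<1-\frac\kappa8$, then
\begin{align}
\sigma[e^{\lambda\vartheta};\Sep]&=K_\kappa\,\frac{\pi\theta}{\sin\pi\theta},\label{eq:sep}\\
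\sigma[e^{\lambda\vartheta};\Poc]&=K_\kappa\,\frac{\pi\theta}{\sin\pi\theta}\cdot\frac{\theta\sin(4\pi/\kappa)}{\sin(4\pi\theta/\kappa)}\qquad(\kappa>4).\label{eq:poc}
\end{align}
Both quantities are infinite for $\lambda\ge1-\frac\kappa8$. For every $\lambda\in\R$, the series~\eqref{eq:F} converges on $[0,1)$ and
\begin{equation}\label{eq:out}
\sigma[e^{\lambda\vartheta};\Out,\ x(\eta)\in dx]=\pi N_\kappa\,x^{\lambda-2}(1-x)^{-\lambda}F_s(x)\,dx .
\end{equation}
\end{theorem}

Dividing~\eqref{eq:sep} by its value at $\lambda=0$ gives~\cite[Theorem 1.3]{ACSW}; see Cai and Gao~\cite{CG} for a later loop-soup approach to that formula. The new statements are the value of $K_\kappa$ and the formulas~\eqref{eq:poc} and~\eqref{eq:out}. Factors resembling those in~\eqref{eq:poc} occur in the conformal radii of boundary CLE found by Liu, Sun, Yu and Zhuang~\cite{LSYZ}. For other recent results on correlation functions of SLE loops, see~\cite{BJ,JSW}.

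\begin{corollary}\label{cor:map}
The total mass of $\fn$ is $N_\kappa$. Let $A$ be the area of the set of surrounded points. Under the probability measure $\P_\kappa=\fn/|\fn|$,
\[
\E_\kappa[A]=\frac{4\pi}{4+\kappa},\qquad
\E_\kappa|g_\eta'(w)|^{2-\lambda}=F_s(|w|^{-2})\quad\text{for }|w|>1,\ \lambda\in\R .
\]
\end{corollary}

\subsection{The SLE loop on a sphere with neutral insertions}

We start from the conformal welding descriptions of $\mu_\kappa$ in~\cite{AHSloop,ACSW}. As in~\cite{ACSW}, we change the insertions by the Girsanov method of Ang, Holden and Sun~\cite{AHS}. We use the weights $\alpha$ and $2Q-\alpha$ where~\cite{ACSW} uses $\alpha$ twice. The zero mode of the field then has Lebesgue measure, and the sphere side of the welding identity becomes a Gaussian integral. A zero mode of this kind also underlies the annulus computations of~\cite{ARS}. All three positions of the origin are handled by one identity, so only the overall constant remains unknown.

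On $\Out$ we meet a negative moment of Gaussian multiplicative chaos on the circle. Continuing such moments from the circular beta ensemble is an idea of Fyodorov and Bouchaud~\cite{FB}, which Cao and Le Doussal~\cite{CL} combined with Jack polynomials; see also~\cite{Remy,ChN}. We justify the continuation by loop equations.

The overall constant comes from the pole of~\eqref{eq:sep} at $\lambda=\xi$. A very thick loop passes close to both $0$ and $\infty$, and~\eqref{eq:zhan} prescribes the mass of such loops. To see that half of this mass lies in $\Sep$, we use the Doob--Meyer description of natural length due to Lawler and Sheffield~\cite{LS}. For $\kappa\le4$, a one-sided conformal Minkowski content was constructed by Powell and Sep\'ulveda~\cite{PS}.

\subsection{Outlook and perspectives}

\begin{enumerate}
\item We do not obtain a closed form for $\rho_\kappa$ when $\kappa\notin\{8/3,6\}$. Theorem~\ref{thm:C} shows that a numerical value of $C_\kappa$ in the Euclidean normalization is equivalent to this question about chordal SLE.
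\item Expanding~\eqref{eq:F} gives $F_s(x)=1+\frac{(2-\lambda)^2}{2c}x^2+O(x^3)$ with $c=13+6\beta+6/\beta$. This is the start of the Virasoro vacuum block with central charge $c$ and external weights $1-\lambda/2$. We expect agreement to all orders, but neither prove nor use it.
\end{enumerate}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the inputs. Section~\ref{sec:weld} proves Theorem~\ref{thm:thick} up to one constant, except for $\kappa=4$, which is treated in Appendix~\ref{app}. Section~\ref{sec:const} evaluates that constant and proves Theorems~\ref{thm:C} and~\ref{thm:dual}. Section~\ref{sec:rho} proves Theorem~\ref{thm:rho}.

\section{Backgrounds and preliminary results}\label{sec:prelim}

We write $\mu=\mu_\kappa$, and $\cM$ for the Minkowski content measure of a curve. We treat two notions of distance together: the pair $(\sd,\omega)$ denotes either $(\CR,1/\rho_\kappa)$ or $(\dist,1)$.

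\subsection{Chordal SLE near an interior point}

Let $\eta$ be chordal $\SLE_\kappa$ in a simply connected domain $D\subset\widehat\C$, with the Brownian filtration $(\cF_t)$ of its driving function. Let $\CR_t(z)$ and $\dist_t(z)$ be the conformal radius and inradius at $z$ of the component of $D\setminus\eta[0,t]$ containing $z$. Let $\Theta_t(z)$ be $\pi$ times the harmonic measure from $z$ of the left boundary of the remaining domain. Put $S_t=\sin\Theta_t$, with $S_t(z)=0$ once $z$ is swallowed, and
\[
G_t(z)=\rho_\kappa c_*\,\CR_t(z)^{-\xi}S_t(z)^{8/\kappa-1},\qquad c_*=2\Big/\int_0^\pi\sin^{8/\kappa}u\,du .
\]
We use the following facts; for the first, see~\cite[Section 2]{LW} and~\cite[Section 2]{LR}.
\begin{itemize}
\item[(S1)] The process $G_t(z)$ is a supermartingale. Let $r\le1-\delta$. On the event that $\CR_t$ reaches $r\,\CR_0$, the value of $\Theta$ at that time has density $r^\xi S_0^{8/\kappa-1}k_r(\Theta_0,u)\sin u$ on $(0,\pi)$. Here $k_r\le C_\delta$, and $k_r\to c_*/2$ uniformly as $r\to0$.
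\item[(S2)] We have $\eps^{-\xi}\P[\dist_\infty(z)\le\eps]\to G_0(z)$. If $\cM_t$ is the content measure of $\eta[0,t]$ and $U\Subset D$, then $\E[\cM(U)\mid\cF_t]=\cM_t(U)+\int_UG_t$~\cite{LR}.
\item[(S3)] The conditional probability $P_t$, given $\cF_t$, that $z$ lies to the left of $\eta$ satisfies $P_t(1-P_t)\le CS_t^{8/\kappa-1}$, by Schramm's formula~\cite{Schramm}.
\item[(S4)] If $B(z_0,2r)\subset D$ and $z,w\in B(z_0,r)$, then $\dist_\infty(z)$ and $\dist_\infty(w)$ are both at most $\eps$ with probability at most $C(\eps/r)^\xi(\eps/|z-w|)^\xi$, where $C=C(\kappa)$. This follows from~\cite[Theorem 1.1]{RZ} and Koebe distortion. Hence, for all $\eps>0$,
\begin{equation}\label{eq:L2}
\E\big[(\eps^{-\xi}\Area\{z\in B(z_0,r):\sd_\infty(z)\le\eps\})^2\big]\le Cr^{2d}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:one}
If $\eps\le(1-\delta)\sd_0(z)$, then $\P[\sd_\infty(z)\le\eps]\le C_\delta\eps^\xi G_0(z)$. Moreover,
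\[
\lim_{\eps\to0}\eps^{-\xi}\,\P[\sd_\infty(z)\le\eps,\ z\text{ is to the left of }\eta]=\tfrac\omega2G_0(z),
\]
and the same holds for the right side.
\end{lemma}

\begin{proof}
For $\sd=\CR$, use (S1) and the symmetry of the density $\sin u$ under $u\mapsto\pi-u$.

Let $\sd=\dist$. A simply connected subdomain of $\D$ that contains $0$ and omits a point of modulus $r$ has conformal radius at most $4r/(1+r)^2$. Together with the Schwarz lemma, this shows that $\dist_\infty\le\eps\le(1-\delta)\dist_0$ forces $\CR_\infty\le\min(4\eps,(1-\delta')\CR_0)$ for some $\delta'=\delta'(\delta)>0$. The bound now follows from (S1).

For the limit, stop when $\CR_t=\sqrt\eps$ and map to $\D$, sending $z$ to $0$. Given that this time is finite, the angle has density $(\frac12+o(1))\sin u$. By Koebe distortion, $\{\dist_\infty\le\eps\}$ lies between the events that the image curve comes within $(1\pm o(1))\sqrt\eps$ of $0$. By reflection, the probability for either side at radius $\eps$ is therefore at most $1+o(1)$ times the probability for the other side at radius $(1+o(1))\eps$. By (S2), the two probabilities differ by $o(\eps^\xi)$ and their sum is asymptotic to $\eps^\xi G_0(z)$.
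\end{proof}

\subsection{The rooted loop measure}

In~\cite[Theorems 4.1 and 4.2 and their proofs]{Zhan}, Zhan shows that $\mu$ is M\"obius invariant and constructs measures $\mu^z$ on loops rooted at $z$ with the following properties.
\begin{itemize}
\item[(Z1)] $\mu(d\eta)\cM(dz)=\mu^z(d\eta)\,d^2z$, and $\mu^0[\cM(U)]=\int_U|z|^{-2\xi}d^2z$.
\item[(Z2)] $f_*\mu^z=|f'(z)|^\xi\mu^{f(z)}$ for M\"obius maps $f$, and $\mu^0[\diam\eta>r]=Cr^{-\xi}$ with $C<\infty$.
\item[(Z3)] Given the loop up to a positive stopping time before its end, the remainder is chordal $\SLE_\kappa$ from the tip to the root.
\item[(Z4)] Stop a sample of $\mu^0$ when it reaches a given capacity. Its law has density proportional to $S^{1-8/\kappa}$ with respect to whole-plane $\SLE_\kappa(2)$ stopped in the same way. Here $S=\sin\Theta$ is evaluated at $\infty$, and under whole-plane $\SLE_\kappa(2)$ the angle $\Theta$ has density proportional to $\sin^{8/\kappa}$.
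\end{itemize}
The loops do not cross themselves, so their winding numbers take two consecutive values, one of which is $0$.

The density in (Z4) has a finite moment of some order greater than one. The content of whole-plane $\SLE_\kappa(2)$ stopped on leaving a ball about $0$ has negative moments of all orders, by Holden and Yuan~\cite[Proposition 3.10]{HY}. H\"older's inequality thus gives
\begin{equation}\label{eq:neg}
\mu^0[\cont(\eta)^{-2};\ \diam\eta\ge a]<\infty\qquad\text{for all }a>0 .
\end{equation}
If $\Psi\ge0$ satisfies $\Psi(\eta+w,z+w)=\Psi(\eta,z)$, then
\begin{equation}\label{eq:transport}
\mu[\Psi(\eta,0)]=\mu^0\Big[\int\frac{\Psi(\eta,z)}{\cont(\eta)}\,d^2z\Big],\qquad
\mu^0[\Psi(\eta,0)]=\mu^0\Big[\int\frac{\Psi(\eta,z)}{\cont(\eta)}\,\cM(dz)\Big].
\end{equation}
The first identity follows from (Z1) by translating the root to $0$. For the second, apply the first to $(\eta,w)\mapsto\int_{B(w,1)}\Psi(\eta,z)\cM(dz)$ and use (Z1) again.

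\subsection{Quantum surfaces and conformal welding}

Let $\kappa\ne4$, $\gamma=2\sqrt\beta$ and $Q=\frac\gamma2+\frac2\gamma$. We follow the conventions of~\cite[Section 2]{ACSW} for quantum surfaces, and write $\cA$ for quantum area. Let $h_\D$ be the free-boundary Gaussian free field (GFF) on $\D$ with covariance $\mathsf G(z,w)=-\log|z-w|-\log|1-z\bar w|$. Let $M$ be its boundary length measure. By Remy~\cite{Remy},
\begin{equation}\label{eq:FB}
\sm(p):=\E[|M|^p]=\mathsf w^p\,\Gamma(1-\beta p)\quad\text{for }p<1/\beta,\qquad\mathsf w=\frac{2\pi}{\Gamma(1-\beta)} .
\end{equation}

Let $\QD_\ell$ be the probability law of the quantum disk with boundary length $\ell$. Its area is $\ell^2/(4\sin\pi\beta)$ divided by a Gamma$(1/\beta)$ variable. Let $\LF_\D$ be the law of $h_\D-\gamma\log|\cdot|+c$, where $c$ is sampled independently from $\frac\gamma2e^{(\gamma-Q)c}dc$. As measures on surfaces with one marked point,
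\begin{equation}\label{eq:disk}
\int_0^\infty\ell^{-2-1/\beta}\,\QD_\ell\otimes\cA(dz)\,d\ell=\sk\,\LF_\D ,\qquad
\sk=\frac{\beta}{4(1-\beta)\sin(\pi\beta)\,\sm(1/\beta-1)} .
\end{equation}
The area law and the proportionality are from~\cite{FZZ}; see~\cite[Section 2.3]{ACSW}. The value of $\sk$ follows by comparing the densities of the boundary length on the two sides. With $q_0=-1-1/\beta$, the reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:ratio}
\frac{\sk}{\sm(q_0)}=\frac{\sin\pi\beta}{1-\beta^2},\qquad \sm(p)\sm(-p)=\frac{\pi\beta p}{\sin\pi\beta p}.
\end{equation}

Let $\W$ be the measure describing a quantum sphere decorated by an independent sample of $\mu$. Up to a constant factor, it has the following description.
\begin{itemize}
\item For $\kappa<4$, sample $\ell$ from $\ell^{-3-2/\beta}d\ell$ and weld two independent samples of $\QD_\ell$~\cite[Theorem 1.1]{AHSloop}.
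\item For $\kappa>4$, sample $t$ from $t^{-3-2\beta}dt$ and weld two independent generalized quantum disks of length $t$~\cite[Theorem 3.3]{ACSW}. Each is built from an excursion of duration $t$ of the $1/\beta$-stable process without negative jumps, with an independent sample of $\QD_\ell$ for each jump of size $\ell$~\cite[Sections 2.4 and 8.4]{ACSW}.
\end{itemize}
In both cases the quantum disks are the complementary components of the loop, and the two welded surfaces are its two sides.

Finally, let $h$ be the whole-plane GFF with covariance $-\log|z-w|+\log|z|_++\log|w|_+$, where $|z|_+=\max(|z|,1)$. Let $\LF_\C$ be the law of $\phi=h-\gamma\log|\cdot|-2(Q-\gamma)\log|\cdot|_++c$, with $c$ sampled from $e^{2(\gamma-Q)c}dc$. A two-pointed quantum sphere, embedded with its points at $0,\infty$ and dilated by a sample of $r^{-1}dr$, has law proportional to $\LF_\C$; see~\cite{AHS} or~\cite[Theorem 2.11]{ACSW}. By~\eqref{eq:sigma}, there is therefore $c_0\in(0,\infty)$ such that
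\begin{equation}\label{eq:master}
(\LF_\C\times\sigma)[O(\phi,\eta,0,\infty)]=c_0\,\W\Big[\iint O(\phi,\eta,z,z')\,\cA(dz)\cA(dz')\Big]
\end{equation}
for every nonnegative function $O$ of the decorated quantum surface.

\section{Electrical thickness of all loops via conformal welding}\label{sec:weld}

The goal of this section is the following form of Theorem~\ref{thm:thick}.

\begin{proposition}\label{prop:shape}
For $\kappa\in(0,8)$ the measure $\fn$ is finite. Theorem~\ref{thm:thick} and Corollary~\ref{cor:map} hold with $N_\kappa$ replaced by $|\fn|$, and $K_\kappa$ replaced by $K:=|\fn|\sin(\pi\kappa/4)/(1-\kappa^2/16)$.
\end{proposition}

Assume $\kappa\neq4$. For $\alpha\in\R$ put
\[
\hat\alpha=2Q-\alpha,\qquad\lambda=2-\tfrac12\alpha\hat\alpha,\qquad p=\tfrac2\gamma(Q-\alpha),\qquad s=\tfrac{\gamma\alpha}2 .
\]
Then $2-\lambda=s(2+2\beta-s)/(2\beta)$. Also $\theta=\beta|p|$ if $\kappa<4$, and $\theta=|p|$ if $\kappa>4$.

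Let $z$ be a point of a quantum disk $(D,\phi)$, and let $f:\D\to D$ be conformal with $f(0)=z$. We call $f(\eps\overline\D)$ the \emph{$\eps$-disk} of $z$. Let $X_\eps$ be the average of $\phi\circ f+Q\log|f'|$ on $\eps\partial\D$, and define
\[
W_\alpha(z)=\eps^{(\alpha^2-\gamma^2)/2}e^{(\alpha-\gamma)X_\eps}.
\]
For a second point $z'\in D$, put $x(z,z')=|f^{-1}(z')|^2$. Both quantities are intrinsic to the marked surface. Below, $\chi\ge0$ is continuous with compact support in $(0,1)$, and $\psi\ge0$ satisfies $\int_0^\infty\psi(\ell)\,d\ell/\ell=1$. Let
\[
\Phi_s(x)=\frac{(1-x)^{-s^2/(2\beta)}}{\sm(q_0)}\,\E\Big[\Big(\int_{\partial\D}|1-\sqrt x\,z|^{-2s}M(dz)\Big)^{q_0}\Big].
\]
We need three computations, which we prove in Sections~\ref{sec:ins}--\ref{sec:jack}.

\begin{lemma}\label{lem:ins}
If $p<1/\beta$, then $\QD_\ell[\int W_\alpha\,d\cA]=\sk\,\sm(p)\,\ell^{1+1/\beta-p}$. For all real $\alpha$ and all $\eps$ small enough in terms of $\chi$,
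\begin{multline*}
\QD_\ell\Big[\iint W_\alpha(z)W_{\hat\alpha}(z')\chi(x(z,z'))\,\cA(dz)\cA(dz')\Big]\\
=\pi\sk\,\sm(q_0)\,\ell^{2+2/\beta}\int_0^1\chi(x)\,x^{\lambda-2}(1-x)^{-\lambda}\Phi_s(x)\,dx .
\end{multline*}
\end{lemma}

Let $I_1$ be the intensity under $\W$ of the boundary length of a complementary component. Let $I_\Sep$ and $I_\Poc$ be the intensities of the boundary lengths of ordered pairs of distinct components on opposite sides and on the same side, respectively. Put
\[
J_\bullet(p)=\iint\ell^{1+1/\beta-p}\,(\ell')^{1+1/\beta+p}\,\psi(\ell')\,I_\bullet(d\ell,d\ell') .
\]

\begin{lemma}\label{lem:len}
After multiplying $\W$ by a constant, $I_1(d\ell)=\ell^{-3-2/\beta}d\ell$. With this normalization, $J_\Sep=1$ for $\kappa<4$. For $\kappa>4$ and $|p|<1$,
\[
J_\Sep(p)=\mathsf b\,\frac{\sin\pi\beta p}{\beta\sin\pi p},\qquad
J_\Poc(p)=\mathsf b\,\frac{p\sin\pi\beta}{\beta\sin\pi p},\qquad
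\mathsf b=-\beta^2\,\frac{\sin(\pi/\beta)}{\sin\pi\beta}.
\]
\end{lemma}

\begin{proposition}\label{prop:jack}
The inner sums in~\eqref{eq:F} are polynomials in $s$ whose coefficients are regular at every $\beta>0$. For $\beta\in(0,1)$ and real $s$, the Taylor series of $\Phi_s$ at $0$ is $F_s$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:shape} for $\kappa\ne4$, given these three results]
Let $H$ be one of $1_\Sep$, $1_\Poc$ and $\chi(x(\eta))1_\Out$. Let $L$ be the quantum boundary length of the component of $\infty$. We apply~\eqref{eq:master} to
\begin{equation}\label{eq:O}
O=H\,W_\alpha(0)\,W_{\hat\alpha}(\infty)\,\psi(L).
\end{equation}

\emph{The sphere side.} Loops of capacity one with $H\ne0$ lie in a fixed ball. By Koebe distortion we can fix $\eps$ so that, for all of them, the $\eps$-disk of $0$ lies in $\D$ and that of $\infty$ lies outside $\overline\D$. Fix such a loop. The two weights contribute $e^{(2Q-2\gamma)c}$, which cancels the density of $c$. Since $L=e^{\gamma c/2}L_0$ with $L_0\in(0,\infty)$ not depending on $c$, integration in $c$ gives the factor $2/\gamma$.

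It remains to take the expectation of the two weights at $c=0$. The $\eps$-disk of $0$ has conformal radius $r=\eps\,\CR(\eta,0)$. The average of $\phi$ against its harmonic measure from $0$ is Gaussian, with mean $-\gamma\log r$ and variance $-\log r$. Hence
\[
\E[W_\alpha(0)]=\eps^{(\alpha^2-\gamma^2)/2}\,\CR(\eta,0)^{Q(\alpha-\gamma)}\,r^{-(\alpha^2-\gamma^2)/2}=\CR(\eta,0)^{-\lambda}.
\]
By inversion symmetry, $\E[W_{\hat\alpha}(\infty)]=\capa(\eta)^\lambda=1$. The two Gaussian averages are uncorrelated, by the mean value property. So the left side of~\eqref{eq:master} equals $\frac2\gamma\sigma[He^{\lambda\vartheta}]$.

\emph{The welding side.} Condition on the lengths and sides of the components, and use Lemmas~\ref{lem:ins} and~\ref{lem:len}. With a single constant $c_1=c_1(\kappa)\in(0,\infty)$, we get
\begin{align}
\sigma[e^{\lambda\vartheta};\bullet]&=c_1\sk^2\,\sm(p)\sm(-p)J_\bullet(p)\qquad(\bullet\in\{\Sep,\Poc\},\ 0\le\theta<1),\label{eq:a}\\
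\sigma[e^{\lambda\vartheta}\chi(x);\Out]&=\pi c_1\sk\,\sm(q_0)\int_0^1\chi(x)\,x^{\lambda-2}(1-x)^{-\lambda}\Phi_s(x)\,dx\qquad(\alpha\in\R).\label{eq:b}
\end{align}

\emph{The event $\Out$.} In the definition of $\sigma$ substitute $z=g_\eta(w)$, so that $\CR(\eta,z)=|g_\eta'(w)|(|w|^2-1)$. By rotation invariance, for every real $\lambda$,
\begin{equation}\label{eq:c}
\sigma[e^{\lambda\vartheta}\chi(x);\Out]=\pi\int_0^1\chi(x)\,x^{\lambda-2}(1-x)^{-\lambda}\,\fn\big[|g_\eta'(x^{-1/2})|^{2-\lambda}\big]\,dx .
\end{equation}
At $\alpha=0$ we have $\lambda=2$ and $\Phi_0=1$, so~\eqref{eq:b} and~\eqref{eq:c} give $|\fn|=c_1\sk\,\sm(q_0)<\infty$. For general real $\alpha$ they give $\E_\kappa|g_\eta'(x^{-1/2})|^{2-\lambda}=\Phi_s(x)$, both sides being continuous in $x$.

For real $t$ write $g_\eta'(w)^{t/2}=\sum_nb_n(t)w^{-n}$. Then $\E_\kappa|g_\eta'(x^{-1/2})|^t=\sum_n\E_\kappa|b_n(t)|^2x^n$, which is finite for $x<1$ by the distortion theorem. Each coefficient is a polynomial in $t$. By Proposition~\ref{prop:jack}, after substituting $t=s(2+2\beta-s)/(2\beta)$ it equals the corresponding coefficient of $F_s$ for real $s$, hence for complex $s$. This proves the convergence of~\eqref{eq:F}, the moment formula in Corollary~\ref{cor:map} and~\eqref{eq:out}, for all real $\lambda$.

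\emph{The events $\Sep$ and $\Poc$.} By~\eqref{eq:ratio}, equation~\eqref{eq:a} now reads
\[
\sigma[e^{\lambda\vartheta};\bullet]=|\fn|\,\frac{\sin\pi\beta}{1-\beta^2}\,\frac{\pi\beta p}{\sin\pi\beta p}\,J_\bullet(p).
\]
Since $\mathsf b\sin(\pi\beta)/(1-\beta^2)=\sin(\pi/\beta)/(1-\beta^{-2})$, this is~\eqref{eq:sep} and~\eqref{eq:poc} with constant $K$, on an interval of $\lambda$ with right endpoint $\xi$. On $\Sep\cup\Poc$ the thickness is bounded below. Both sides are thus analytic in $\operatorname{Re}\lambda<\xi$, and the formulas extend to all $\lambda<\xi$. They blow up as $\lambda\uparrow\xi$, which gives divergence for $\lambda\ge\xi$. Finally, $\fn[A]=\sigma[\Sep]$, so $\lambda=0$ gives $\E_\kappa[A]=4\pi/(4+\kappa)$.
\end{proof}

\subsection{Changing the insertions: proof of Lemma~\ref{lem:ins}}\label{sec:ins}

We use~\eqref{eq:disk} and the identity
\begin{equation}\label{eq:zero}
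\frac\gamma2\int_\R e^{-\gamma pc/2}\,\varphi(e^{\gamma c/2}y)\,dc=y^p\int_0^\infty\varphi(\ell)\,\ell^{-1-p}d\ell\qquad(y>0,\ \varphi\ge0).
\end{equation}
Under $\LF_\D$, the average of $h_\D$ on $\eps\partial\D$ has variance $-\log\eps$ and is independent of $M$. So the conditional mean of $W_\alpha(0)$ given $(M,c)$ is $e^{(\alpha-\gamma)c}$. By~\eqref{eq:zero}, the boundary length under $W_\alpha(0)\,\LF_\D$ has density $\sm(p)\ell^{-1-p}$. This proves the first claim for almost every $\ell$, hence for every $\ell$ by scaling.

For the second claim, place $z'$ at $0$ and $z$ at $u$, so that $x=|u|^2$. By Girsanov's theorem, sampling $u$ from $\cA$ adds $\gamma\mathsf G(\cdot,u)$ to the field and contributes
\[
e^{\gamma c}\,|u|^{-\gamma^2}(1-x)^{-\gamma^2/2}\,d^2u .
\]
For small $\eps$ the two $\eps$-disks are disjoint. The harmonic averages of $h_\D$ on their boundaries have variances $-\log\eps$ and $-\log\eps-2\log(1-x)$, and covariance $-\log|u|$. The uniformizing map at $u$ has $|f'(0)|=1-x$. A second use of Girsanov's theorem shows that the weights contribute
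\[
e^{(2Q-2\gamma)c}\,|u|^{\gamma^2-\alpha\hat\alpha}(1-x)^{Q(\alpha-\gamma)-(\alpha^2-\gamma^2)} ,
\]
and turn the field outside the $\eps$-disks into $h_\D+\hat\alpha\mathsf G(\cdot,0)+\alpha\mathsf G(\cdot,u)+c$. Altogether $(u,c)$ has density
\[
\tfrac\gamma2\,e^{Qc}\,x^{\lambda-2}(1-x)^{-\lambda-\alpha^2/2},
\]
and the boundary length is $e^{\gamma c/2}\int|\zeta-u|^{-2s}M(d\zeta)$. Apply~\eqref{eq:zero} with exponent $q_0=-2Q/\gamma$, integrate over $\arg u$, and note that $\alpha^2/2=s^2/(2\beta)$. \qed

\subsection{Boundary lengths of the components: proof of Lemma~\ref{lem:len}}

For $\kappa<4$ the two components have the same length, and the claim is immediate. Let $\kappa>4$ and $\nu=1/\beta$. Normalize the stable process $\zeta$ to have L\'evy measure $\Pi(d\ell)=\ell^{-1-\nu}d\ell/\Gamma(-\nu)$; another choice only changes $\W$ by a constant. Let $f_t$ be the density of $\zeta_t$.

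By Kendall's identity, the hitting time $T_\ell$ of $-\ell$ has density $\ell t^{-1}f_t(-\ell)$. Its Laplace transform is $\E e^{-yT_\ell}=e^{-\ell y^\beta}$. The moments of $T_\ell$ and scaling give, for $v>-1$,
\begin{equation}\label{eq:mellin}
\int_0^\infty t^{-1-\beta v}f_t(-\ell)\,dt=\frac{\Gamma(1+v)}{\Gamma(1+\beta v)}\ell^{-1-v},\qquad
\int_0^\infty\ell^vf_t(-\ell)\,d\ell=\frac{\beta\,\Gamma(1+v)}{\Gamma(1+\beta v)}t^{\beta v}.
\end{equation}
Letting $v\downarrow-1$ shows that $f_t(0)=\beta t^{-\beta}/\Gamma(1-\beta)$.

The jump sizes of an excursion of duration $t$ have the same law as those of a bridge from $0$ to $0$~\cite{Chaumont}. On $[0,t']$ with $t'<t$, the bridge has density $f_{t-t'}(-\zeta_{t'})/f_t(0)$ with respect to $\zeta$. By Palm's formula, single jumps and ordered pairs of jumps therefore have intensities
\[
t\,\frac{f_t(-\ell)}{f_t(0)}\,\Pi(d\ell)\qquad\text{and}\qquad t^2\,\frac{f_t(-\ell-\ell')}{f_t(0)}\,\Pi(d\ell)\Pi(d\ell').
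\]
Give $t$ the density $\frac12t^{-3}f_t(0)^2$, which is proportional to $t^{-3-2\beta}$. Summing over the two sides and using~\eqref{eq:mellin}, we get
\begin{align*}
I_1&=\Pi(d\ell)\int t^{-2}f_t(0)f_t(-\ell)\,dt=c_2\,\ell^{-3-2\nu}d\ell,\qquad
c_2=\frac{\beta\,\Gamma(2+\nu)}{\Gamma(-\nu)\Gamma(1-\beta)\Gamma(2+\beta)},\\
I_\Sep&=\Pi(d\ell)\Pi(d\ell')\int t^{-1}f_t(-\ell)f_t(-\ell')\,dt,\\
I_\Poc&=\Pi(d\ell)\Pi(d\ell')\int t^{-1}f_t(0)f_t(-\ell-\ell')\,dt=\frac{\sin\pi\beta}{\pi(\ell+\ell')^2}\,\Pi(d\ell)\Pi(d\ell').
\end{align*}
Divide all three by $c_2$. For $J_\Sep$, integrate first in $\ell$ and then in $t$, using~\eqref{eq:mellin} with $v=-p$ and $v=p$. For $J_\Poc$, use the beta integral. The results are
\[
J_\Sep=\frac{\beta}{c_2\Gamma(-\nu)^2}\cdot\frac{\Gamma(1-p)\Gamma(1+p)}{\Gamma(1-\beta p)\Gamma(1+\beta p)},\qquad
J_\Poc=\frac{\sin\pi\beta}{c_2\Gamma(-\nu)^2}\cdot\frac{p}{\sin\pi p}.
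\]
The reflection formula gives $\beta/(c_2\Gamma(-\nu)^2)=\mathsf b$ and the stated expressions. \qed

\subsection{Loop equations: proof of Proposition~\ref{prop:jack}}\label{sec:jack}

For a function $V$ on $\partial\D$ we consider two functionals:
\[
Z(V)=\E\Big[\Big(\int e^V dM\Big)^q\Big]\quad(q<0,\ \tau=-\beta),\qquad
Z(V)=\int\prod_{i<j}|z_i-z_j|^{2\tau}\prod_{i=1}^qe^{V(z_i)}|dz_i|\quad(q\in\mathbb N,\ \tau\ge1).
\]
Both are analytic near $V=0$ in the uniform norm. Write $V=\sum_{k\in\mathbb Z}t_kz^k$ and $\partial_k=\partial/\partial t_k$.

\emph{Step 1: both functionals satisfy, for $k\ge1$,}
\begin{equation}\label{eq:loop}
\Big(k(1-\tau)\partial_k+\tau\sum_{j=0}^{k-1}\partial_j\partial_{k-j}+\sum_{n\in\mathbb Z}n\,t_n\partial_{k+n}\Big)Z=0 .
\end{equation}
For the circular ensemble, integrate by parts against $z_i^k$ in each angle, sum over $i$, and use
\begin{equation}\label{eq:alg}
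(z^k-w^k)\,\frac{z+w}{z-w}=\sum_{j=0}^{k-1}\big(z^jw^{k-j}+w^jz^{k-j}\big).
\end{equation}

For the chaos, analyticity lets us assume that $V$ is a real trigonometric polynomial. Write $z=e^{iu}$. Realize the Fourier coefficients of the boundary field as Brownian motions at time $1$. Stopping the $n$th ones at time $r^n$ gives a smooth field $X_r$ with covariance $\mathsf K_r(u-u')=-2\log|1-re^{i(u-u')}|$. The measures $m_r=\exp(V+\frac\gamma2X_r-\frac{\gamma^2}8\E X_r^2)\,du$ form a martingale converging to $m=e^VM$ as $r\uparrow1$.

For smooth $v$, the derivative of $v$ times the density of $m_r$ integrates to zero. Multiply this identity by $|m_r|^{q-1}$, take expectations, and apply Gaussian integration by parts to $X_r'(u)$. Since $\mathsf K_r'$ is odd, we obtain
\[
\E\Big[|m_r|^{q-1}\!\int(v'+vV')\,dm_r\Big]
+\frac{\beta(q-1)}2\,\E\Big[|m_r|^{q-2}\!\iint(v(u)-v(u'))\,\mathsf K_r'(u-u')\,dm_r\,dm_r\Big]=0 .
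\]
We have $|\mathsf K_r'(u)|\le|\cot\frac u2|$, and $\mathsf K_r'(u)\to-\cot\frac u2$ locally uniformly away from $0$. So the kernel in the double integral is uniformly bounded and converges away from the diagonal. The limit $m$ has no atoms, and $|m_r|^q$ is uniformly integrable by Jensen's inequality and~\eqref{eq:FB}. We may therefore let $r\uparrow1$. Take $v=z^k$, write $\hat m_k=\int z^kdm$, and use~\eqref{eq:alg} with $\cot\frac{u-u'}2=i\frac{z+z'}{z-z'}$. This gives
\[
\E\Big[|m|^{q-1}\Big(k\hat m_k+\sum_nn\,t_n\hat m_{k+n}\Big)\Big]+\tau(q-1)\sum_{j=0}^{k-1}\E\big[|m|^{q-2}\hat m_j\hat m_{k-j}\big]=0 .
\]
Since $\partial_kZ=q\E[|m|^{q-1}\hat m_k]$ and $\partial_j\partial_{k-j}Z=q(q-1)\E[|m|^{q-2}\hat m_j\hat m_{k-j}]+\partial_kZ$, this is~\eqref{eq:loop}.

\emph{Step 2: the equations determine the Taylor coefficients.}
Write $\langle\pp_{k_1}\cdots\pp_{k_m}\rangle=\partial_{k_1}\cdots\partial_{k_m}Z(0)/Z(0)$. A factor $\pp_0$ may be replaced by $q$. By rotation invariance the correlator vanishes unless $\sum k_i=0$. In that case call the sum of the positive indices its \emph{degree}. For $P=\pp_{n_1}\cdots\pp_{n_m}$, equation~\eqref{eq:loop} yields
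\[
(\tau q+k(1-\tau))\langle\pp_kP\rangle+\tau\sum_{j=1}^{k-1}\langle\pp_j\pp_{k-j}P\rangle+\sum_in_i\langle\pp_{k+n_i}P/\pp_{n_i}\rangle=0 .
\]
The terms with $n_i<0$ have lower degree than $\pp_kP$, and the others have the same degree. There are finitely many monomials of degree $n$ with nonzero indices summing to zero. Write one equation for each, taking $k$ to be its largest index. The resulting square system has matrix $\tau q\,\mathrm{Id}+\mathsf A_n(\tau)$, where $\mathsf A_n$ is polynomial in $\tau$ and does not depend on $q$. Put
\[
\mathcal D_n(q,\tau)=\prod_{m=1}^n\det(\tau q\,\mathrm{Id}+\mathsf A_m(\tau)).
\]
By induction, $\mathcal D_n$ times a correlator of degree $n$ is a polynomial in $(q,\tau)$, and it is the same polynomial for both functionals.

Now take $V=-2s\log|1-rz|=s\sum_{k\ge1}r^k(z^k+z^{-k})/k$. Odd powers of $r$ do not occur in $Z(V)/Z(0)$. Wherever $\mathcal D_n\ne0$, the coefficient of $r^{2n}$ is a rational function $T_n(s,q,\tau)$ with denominator $\mathcal D_n$, common to both functionals.

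\emph{Step 3: identification of $T_n$.}
Let $P_{\mathsf Y}$ be the monic Jack polynomials with parameter $1/\tau$. We use two classical formulas~\cite[Section VI.10]{Mac}. The first is
\[
\prod_{i=1}^q(1-rz_i)^{-s}=\sum_{\mathsf Y}r^{|\mathsf Y|}P_{\mathsf Y}(z)\prod_{(i,j)\in\mathsf Y}\frac{s+j-1-\tau(i-1)}{a+1+\tau l}.
\]
The second says that the $P_{\mathsf Y}$ are orthogonal under the normalized circular ensemble, with
\[
\E|P_{\mathsf Y}|^2=\prod_{(i,j)\in\mathsf Y}\frac{a+1+\tau l}{a+\tau(l+1)}\cdot\frac{\tau q+j-1-\tau(i-1)}{\tau q+j-\tau i}.
\]
Consequently
\begin{equation}\label{eq:T}
T_n=\sum_{|\mathsf Y|=n}\ \prod_{(i,j)\in\mathsf Y}\frac{(s+j-1-\tau(i-1))^2}{(a+1+\tau l)(a+\tau(l+1))}\cdot\frac{\tau q+j-1-\tau(i-1)}{\tau q+j-\tau i}.
\end{equation}
This holds for integers $q\ge n$ and $\tau\ge1$ with $\mathcal D_n\ne0$, hence as an identity of rational functions.

The leading coefficient of $\mathcal D_n$ in $q$ is a power of $\tau$. So no factor $\tau-\tau_0$ with $\tau_0\ne0$ divides the reduced denominator of $T_n$. By~\eqref{eq:T}, that denominator is then a product of factors $\tau$ and $\tau q+j-\tau i$. None of them vanishes when $q<0$ and $\tau<0$.

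For fixed $\tau=-\beta$, the polynomial $\mathcal D_n$ has finitely many zeros in $q$. The Taylor coefficients for the chaos are continuous in $q<0$, so they equal $T_n(s,q,-\beta)$ for every $q<0$. At $q=q_0$ we have $\tau q=1+\beta$, and~\eqref{eq:T} becomes the inner sum in~\eqref{eq:F}. \qed

\section{Evaluation of the constants}\label{sec:const}

Write $\sd(z)$ for $\CR(\eta,z)$ or $\dist(z,\eta)$. Correspondingly, let $R(z)$ be $\capa(\eta)$ or $\max_{w\in\eta}|w-z|$. In both cases $1/R(0)$ is the value of $\sd(0)$ for the image of $\eta$ under $z\mapsto1/z$. The normalization~\eqref{eq:zhan} enters through the following estimate.

\begin{proposition}\label{prop:cross}
For $\kappa\in(0,8)$, as $\eps\to0$,
\[
\mu[\sd(0)\le\eps,\ R(0)\ge1,\ \Sep]\sim\tfrac12\omega^2\eps^\xi .
\]
The same holds with $\Sep$ replaced by its complement.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:thick} and Corollary~\ref{cor:map} given Proposition~\ref{prop:cross}]
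By Proposition~\ref{prop:shape}, it suffices to show that $K=K_\kappa$. By~\eqref{eq:sigma}, Proposition~\ref{prop:cross} with $\sd=\CR$ and $\eps=e^{-t}$ says that $\sigma[(\vartheta-t)_+;\Sep]\sim e^{-\xi t}/(2\rho_\kappa^2)$ as $t\to\infty$. For $\lambda>0$ we have $e^{\lambda\vartheta}=\lambda^2\int_\R e^{\lambda t}(\vartheta-t)_+\,dt$. Therefore, as $\lambda\uparrow\xi$,
\[
\sigma[e^{\lambda\vartheta};\Sep]\sim\frac{\xi^2}{2\rho_\kappa^2(\xi-\lambda)} .
\]
On the other hand, $1-\theta^2=\frac\kappa2(\xi-\lambda)$ gives $\pi\theta/\sin\pi\theta\sim4/(\kappa(\xi-\lambda))$. Hence $K=\kappa\xi^2/(8\rho_\kappa^2)=K_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The two measures are proportional by~\cite[Theorem 1.1]{ACSW}. Consider the loops in $\Sep$ with $\dist(0,\eta)\in[1,e]$. Their $\wt\mu_\kappa$-mass is $\frac1\pi(1-\frac\kappa4)\cot\frac{4\pi}\kappa$ by~\cite[Proposition 9.1]{ACSW}, which rests on~\cite{SSW}. By~\eqref{eq:sigma} and~\eqref{eq:sep}, their $\mu$-mass is
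\begin{equation}\label{eq:dil}
\sigma[\Sep]=K_\kappa\,\frac{\pi(1-\kappa/4)}{\sin(\pi\kappa/4)} .
\end{equation}
The ratio of the two masses is $C_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The image measure is a multiple of $\mu_\kappa$ by~\cite[Theorem 1.2]{ACSW}. A loop and its outer boundary have the same map $g_\eta$. By Corollary~\ref{cor:map}, the multiple is therefore $N_{\kappa'}/N_\kappa$. The stated form follows from~\eqref{eq:KN} and $(1-\kappa'^2/16)/(1-\kappa^2/16)=-\kappa'/\kappa$.

The outer boundary surrounds $0$ exactly on $\Sep\cup\Poc$. For the parameter $\kappa'$, formulas~\eqref{eq:sep} and~\eqref{eq:poc} at $\lambda=0$ give $\sigma[\Poc]=(\frac{\kappa'}4-1)\sigma[\Sep]$. So the expected number in the theorem is $\kappa'/4$ times the $\wt\mu_{\kappa'}$-mass quoted in the previous proof.
\end{proof}

\subsection{One-sided Minkowski content}

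\begin{lemma}\label{lem:weak}
Let $\eta$ be chordal $\SLE_\kappa$ in $D\supset B(z_0,2r)$, and let $U\subset B(z_0,r)$ be a Borel set. As $\eps\to0$,
\[
\eps^{-\xi}\Area\{z\in U:\sd_\infty(z)\le\eps,\ z\text{ is to the left of }\eta\}\longrightarrow\tfrac\omega2\cM(U)
\]
weakly in $L^2$. The same holds for the right side.
\end{lemma}

\begin{proof}
Let $Y_t^\eps$ be the quantity on the left with $\sd_t$ in place of $\sd_\infty$. It increases with $t$, and is bounded in $L^2$ by~\eqref{eq:L2}. Take any sequence $\eps\to0$ along which $Y_t^\eps$ has a weak limit $Y_t$ for all $t\in\mathbb Q_+\cup\{\infty\}$. Then $Y$ is increasing and $Y_0=0$. It suffices to show that $Y_\infty=\frac\omega2\cM(U)$.

Fix $t<\infty$. On $\{\sd_t\le\eps\}$ we have $\CR_t\le4\eps$. So (S3) gives
\[
\E\big|Y_t^\eps-\E[Y_t^\eps\mid\cF_t]\big|\le2\eps^{-\xi}\int_U\E[P_t(1-P_t);\ \sd_t\le\eps]\le C\int_U\E[G_t;\ \sd_t\le\eps].
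\]
This tends to $0$ by dominated convergence. Hence $Y_t$ is $\cF_t$-measurable.

Next consider $\E[Y_\infty^\eps-Y_t^\eps\mid\cF_t]$. By the Markov property and Lemma~\ref{lem:one}, the contribution of the points with $\sd_t>2\eps$ converges in $L^1$ to $\frac\omega2\int_UG_t$. For any $\delta\in(0,1)$, the contribution of the points with $\eps<\sd_t\le2\eps$ has mean at most
\[
\eps^{-\xi}\int_U\P[(1-\delta)\eps<\sd_\infty\le\eps]+C_\delta\int_U\E[G_t;\ \sd_t\le2\eps].
\]
By Lemma~\ref{lem:one}, the limit of this bound is $O(\delta)$. Thus $\E[Y_\infty\mid\cF_t]=Y_t+\frac\omega2\int_UG_t$, and (S2) gives
\[
Y_t-\tfrac\omega2\cM_t(U)=\E\big[Y_\infty-\tfrac\omega2\cM(U)\mid\cF_t\big]\qquad(t\in\mathbb Q_+).
\]
The right side is a martingale in a Brownian filtration, so it has a continuous version. The left side has finite variation and starts at $0$. The martingale therefore vanishes, and we let $t\to\infty$.
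\end{proof}

\subsection{Loops crossing a long annulus: proof of Proposition~\ref{prop:cross}}

We treat $\Sep$; the proof for its complement is the same. For a loop $\eta$, define the measure
\[
Y_\eps(dz)=\eps^{-\xi}\,1\{\sd(z)\le\eps,\ \eta\text{ surrounds }z\}\,d^2z .
\]

\emph{Step 1: for $a>0$ and bounded Borel $U$, we have $Y_\eps(U)\to\frac\omega2\cM(U)$ weakly in $L^2$ of the finite measure $\mu^0|_{\{\diam\eta\ge a\}}$.}

Suppose first that $U\subset B(z_0,r)$ with $r=|z_0|/4>\eps$. Stop the loop when it hits $\overline{B(z_0,2r)}$. By (Z2), this happens on a set of mass at most $Cr^{-\xi}$. Both $Y_\eps(U)$ and $\cM(U)$ vanish unless it happens and $B(z_0,2r)$ lies in the domain of the remaining chordal SLE. In that case the surrounded points of $U$ are either exactly those to the left of the chordal curve, or exactly those to its right. Which alternative holds does not depend on $\eps$, and weak convergence is preserved under multiplication by an indicator. The claim for $U$ thus follows from (Z3), Lemma~\ref{lem:weak} and the uniform bound~\eqref{eq:L2}. That bound also gives
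\[
\mu^0[Y_\eps(B(z_0,r))^2]^{1/2}\le Cr^{d-\xi/2}.
\]
For general $U$, cover $U\setminus\{0\}$ by such balls, with boundedly many on each dyadic scale. Since $d>\xi/2$, the bounds are summable over the scales with $r>\eps$. The balls with $r\le\eps$ together contribute at most $C\eps^d$. This proves the claim.

\emph{Step 2: $\mu^0[R(0)\ge r]=\omega r^{-\xi}$.}

By (Z2), the left side equals $c_3r^{-\xi}$ for some $c_3$. Let $\mu^\infty$ be the image of $\mu^0$ under $z\mapsto1/z$. It is translation invariant by (Z2), so $\mu^\infty[\sd(z)\le\eps]=c_3\eps^\xi$ for every $z$. Apply (Z3) at the hitting time of $\overline{B(0,2)}$, which is finite on a set of finite mass. Lemma~\ref{lem:one} and (S2) give
\[
\pi c_3=\lim_{\eps\to0}\eps^{-\xi}\mu^\infty[\Area\{z\in\D:\sd(z)\le\eps\}]=\omega\,\mu^\infty[\cM(\D)].
\]
By (Z1) and conformal covariance of the content, $\mu^\infty[\cM(\D)]=\int_{|z|>1}|z|^{-2d-2\xi}d^2z=\pi$. So $c_3=\omega$.

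\emph{Step 3: removing the root.}

Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$. By~\eqref{eq:transport},
\[
\eps^{-\xi}\mu[\varphi(R(0));\ \sd(0)\le\eps,\ \Sep]=\mu^0\Big[\cont(\eta)^{-1}\int\varphi(R(z))\,Y_\eps(dz)\Big].
\]
For small $\eps$, only $z$ in a fixed bounded set and loops with diameter in a fixed compact subset of $(0,\infty)$ contribute. On these loops $\cont^{-1}$ is square integrable by~\eqref{eq:neg}. Since $R$ is $1$-Lipschitz, $\varphi(R(z))$ is uniformly approximated by step functions on deterministic partitions. By Step 1, then~\eqref{eq:transport}, then Step 2, the right side converges to
\[
\frac\omega2\,\mu^0\Big[\cont(\eta)^{-1}\int\varphi(R(z))\,\cM(dz)\Big]=\frac\omega2\,\mu^0[\varphi(R(0))]=\frac{\omega^2}2\int_0^\infty\varphi(r)\,\xi r^{-1-\xi}dr .
\]
The limiting measure has no atoms. Hence $u(\eps):=\mu[\sd(0)\le\eps,\ 1\le R(0)<2,\ \Sep]$ is asymptotic to $\frac12\omega^2(1-2^{-\xi})\eps^\xi$. By scale invariance, the mass in the proposition is $\sum_{k\ge0}u(2^{-k}\eps)\sim\frac12\omega^2\eps^\xi$. \qed

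\section{Percolation and self-avoiding loops}\label{sec:rho}

We prove Theorem~\ref{thm:rho} by comparing Proposition~\ref{prop:cross}, for $\sd=\dist$, with two annulus formulas predicted by Cardy.

\subsection{The case $\kappa=6$}

For critical site percolation on the triangular lattice, let $p(\eps)$ be the scaling limit of the probability that $\{\eps<|z|<1\}$ is crossed by both an open and a closed path. Sun, Xu and Zhuang~\cite[Theorem 1.1]{SXZ} proved that
\[
p(\eps)=\sqrt3\,\eps^{1/4}\prod_{n\ge1}\frac{(1-\eps^n)(1-\eps^{6n})^2}{(1-\eps^{3n})(1-\eps^{2n})^2}.
\]
The two-arm event occurs exactly when an interface loop crosses the annulus. If $k$ loops cross it, there are $2k$ disjoint arms of alternating colours, so the two-arm event occurs $k$ times disjointly.

Let $n_\eps$ be the number of full-plane $\CLE_6$ loops crossing the annulus. The interfaces converge to $\CLE_6$~\cite{CN}, and $p$ is continuous. With Reimer's inequality~\cite{Reimer}, this gives $\P[n_\eps\ge1]=p(\eps)$ and $\P[n_\eps\ge k]\le p(\eps)^k$. Hence $\E[n_\eps]\sim\sqrt3\,\eps^{1/4}$.

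Adding the two estimates of Proposition~\ref{prop:cross} gives $\E[n_\eps]\sim C_6\eps^{1/4}$. So $C_6=\sqrt3$. Theorem~\ref{thm:C} says that $C_6=64\rho_6^2/(3\sqrt3\,\pi^2)$, whence $\rho_6=3\pi/8$.

\subsection{The case $\kappa=8/3$}

The measure $\mu_{8/3}$ is a multiple of Werner's measure~\cite{Werner,Zhan}. Let $\mathcal Z(t)$ be its mass of loops that lie in $\{e^{-t}<|z|<1\}$ and surround $0$. Ang, Remy and Sun~\cite[Section 1.5]{ARS} proved Cardy's prediction~\cite{Cardy} that $\mathcal Z(t)$ is a constant multiple of
\[
\prod_{n\ge1}(1-\mathsf q^n)^{-1}\sum_{k\in\mathbb Z}(-1)^{k-1}k\,\mathsf q^{3k^2/2-k+1/8},\qquad\mathsf q=e^{-2\pi^2/t}.
\]
By Poisson summation and the modular transformation of Dedekind's eta function, this expression equals
\begin{multline}\label{eq:closed}
\frac1{3\sqrt3\,\pi}\prod_{n\ge1}(1-e^{-2nt})^{-1}\sum_{m\ge1\text{ odd}}e^{-(m^2-1)t/12}\Big(mt\sin\frac{\pi m}3-2\pi\cos\frac{\pi m}3\Big)\\
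=\frac1{6\pi}\Big(t-\frac{2\pi}{\sqrt3}+\frac{4\pi}{\sqrt3}e^{-2t/3}+O(te^{-2t})\Big).
\end{multline}

Let $\vartheta_E=\log(\max_\eta|z|/\min_\eta|z|)$. By Koebe's theorem, $\vartheta_E\le\vartheta+\log16$ on $\Sep$, so $\vartheta_E$ is $\sigma$-integrable there. By~\eqref{eq:sigma},
\[
\mathcal Z(t)=\sigma[(t-\vartheta_E)_+;\Sep]=t\,\sigma[\Sep]-\sigma[\vartheta_E;\Sep]+\sigma[(\vartheta_E-t)_+;\Sep].
\]
By Proposition~\ref{prop:cross}, the last term is asymptotic to $\frac12e^{-2t/3}$. Comparison with~\eqref{eq:closed} gives $\frac{4\pi}{\sqrt3}\sigma[\Sep]=\frac12$. On the other hand, \eqref{eq:dil} gives $\sigma[\Sep]=8\pi/(81\sqrt3\,\rho_{8/3}^2)$. Hence $\rho_{8/3}^2=64\pi^2/243$, which completes the proof of Theorem~\ref{thm:rho}. \qed

\appendix
\section{The limit $\kappa\uparrow4$}\label{app}

We prove Proposition~\ref{prop:shape} for $\kappa=4$. Let $\cL_\kappa$ be the shape measure of~\cite{ACSW}, that is, $\sigma$ conditioned on $\Sep$ with loops rescaled to be at distance $1$ from $0$. By~\cite[Lemma A.6]{ACSW}, $\cL_\kappa\to\cL_4$ weakly in the Hausdorff metric as $\kappa\uparrow4$. Under $\cL_\kappa$, the normalized loop has law $A\,d\fn/\fn[A]$. To undo this size bias we must rule out loops of vanishing area.

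\begin{lemma}\label{lem:tight}
We have $\lim_{\delta\to0}\limsup_{\kappa\uparrow4}\P_\kappa[A<\delta]=0$.
\end{lemma}

\begin{proof}
Take $\alpha=0$ and $H=\chi1_\Out$ in~\eqref{eq:O}, with $\chi$ supported in $[0.8,0.9]$ and $\eps$ small and fixed. Weight both sides of~\eqref{eq:master} by $O$ and normalize. Embed the unbounded component in $\D$ with $\infty$ sent to $0$, and let $\bar X$ be the average of its field on $\frac12\partial\D$. This circle avoids both $\eps$-disks. Let $D_\eta$ be the bounded component and put
\[
\Xi=(2-\gamma)^{-1}e^{-\gamma\bar X}\cA(D_\eta).
\]
This variable is unchanged when a constant is added to the field.

On the welding side, Section~\ref{sec:ins} shows that the embedded field equals $h_\D-2Q\log|\cdot|+c$ outside the $\eps$-disks, with the law of $h_\D$ weighted by $|M|^{q_0}$. So $\bar X-c$ is Gaussian with bounded mean and variance. By~\eqref{eq:FB}, $(|M|/\mathsf w)^{-1/\beta}$ has the Gamma$(2+\beta)$ law. The other component is a quantum disk of boundary length $e^{\gamma c/2}|M|$. Since $\mathsf w$ and $\sin\pi\beta$ are both comparable to $2-\gamma$, the area law of the disk shows that $\log\Xi$ is tight as $\gamma\uparrow2$.

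On the sphere side, Girsanov's theorem shows that, given the loop, the field outside the $\eps$-disks is a whole-plane GFF modulo constants. The change of variables behind~\eqref{eq:c} shows that the normalized loop has law $\P_\kappa$. We may thus compute $\Xi$ with $\eta\sim\P_\kappa$ and an independent field $h$. Then $D_\eta\subset B(0,2)$, and $\bar X$ is conditionally Gaussian with bounded mean and variance. Also $\cA(B(0,3))/(2-\gamma)$ is tight, by the convergence to the critical measure proved in~\cite{APS}. It follows that $\cA(B(0,3))/\cA(D_\eta)$ is tight.

By translation invariance of $h$ modulo constants, $\E[\cA(dz)/\cA(B(z,1))]$ is a multiple of Lebesgue measure. It gives mass at most $1$ to $B(0,\frac12)$, so the multiple is at most $4/\pi$. Hence $\E[\cA(D_\eta)/\cA(B(0,3))\mid\eta]\le4A/\pi$. Markov's inequality now gives
\[
\P_\kappa[A<\delta]\le\P\big[\cA(D_\eta)<\sqrt\delta\,\cA(B(0,3))\big]+4\sqrt\delta/\pi ,
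\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape} for $\kappa=4$]
Suppose Jordan curves surrounding $0$ converge in the Hausdorff metric to such a curve of zero area. Then both complementary components converge in the Carath\'eodory sense. So the normalized map $g$ converges locally uniformly, and the normalized area $A$ converges.

Let $\Psi$ be a nonnegative continuous function on the compact set of normalized maps. Since $\E_\kappa[A]\to\pi/2$,
\[
\E_\kappa[\Psi(g)\min(1,A/\delta)]=\E_\kappa[A]\;\cL_\kappa\Big[\frac{\Psi(g)}{\max(A,\delta)}\Big]\longrightarrow\frac\pi2\,\cL_4\Big[\frac{\Psi(g)}{\max(A,\delta)}\Big].
\]
Let $\delta\to0$ and use Lemma~\ref{lem:tight}. With $\fn$ denoting the measure at $\kappa=4$, we find that $\E_\kappa[\Psi(g)]\to\frac\pi2\,\fn[\Psi(g)]/\fn[A]$.

Taking $\Psi=1$ shows that $\fn$ is finite and $\sigma[\Sep]=\fn[A]=\frac\pi2|\fn|=K$. With~\cite[Theorem 1.3]{ACSW}, this gives~\eqref{eq:sep}. It also follows that $\E_\kappa[\Psi(g)]\to\E_4[\Psi(g)]$. Take $\Psi=|b_n(t)|^2$ and use the regularity at $\beta=1$ from Proposition~\ref{prop:jack}. This gives the moment formula in Corollary~\ref{cor:map}, and then~\eqref{eq:c} gives~\eqref{eq:out}.
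\end{proof}

\end{document}
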